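# Hardy spaces and singular integrals on spaces of homogeneous type: a proof in three lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Han and Li showed that the atomic and wavelet Hardy spaces on a space of homogeneous type coincide, and that a Calderón–Zygmund operator $T$ is bounded on them exactly when $T^*1=0$. We give a short proof of both statements, and of the dual criterion, in the full range $\omega/(\omega+\eta)<p\le1$. It uses no Calderón reproducing formula, almost-orthogonality estimate, maximal function or regularized quasi-metric. We quote only the construction of the cubes and wavelets that enter the definitions.

## 1. Setting and results

Let $(X,d,\mu)$ be a space of homogeneous type with quasi-triangle constant $A_0$. As in [HHL], $\mu(X)=\infty$. Point masses are allowed. Write $V_r(x)=\mu(B(x,r))$ and $V(x,y)=V_{d(x,y)}(x)$. Doubling with upper dimension $\omega$ gives
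$$V_R(x)\lesssim\Big(1+\frac{R+d(x,y)}{r}\Big)^{\omega}V_r(y).\tag{1}$$
All integrals are with respect to $\mu$, and $g_B$ is the mean of $g$ on $B$.

**Cubes** [HK, Theorem 2.2]. For a small $\delta>0$ there are measurable partitions $\mathcal D_k$ of $X$, $k\in\mathbb Z$, each refining the previous one. Every $Q\in\mathcal D_k$ satisfies $B(z,c\delta^k)\subset Q\subset B(z,C\delta^k)$ for some $z$.

**Wavelets** [AH, Theorem 7.1]. There is a real orthonormal basis $(\psi_I)$ of $L^2$ with $\int\psi_I=0$. Each index $I$ has a scale $\ell_I=\delta^k$ and a centre $y_I$, and the centres of scale $\ell$ are $\delta\ell$-separated. Let $Q_I$ be the cube of $\mathcal D_k$ containing $y_I$. (Using $\mathcal D_{k+1}$ changes nothing below.) For some $\nu,\kappa>0$ and $\eta\in(0,1]$, with $e_I(x)=\exp(-\nu(d(x,y_I)/\ell_I)^\kappa)$,
$$|\psi_I(x)|\lesssim\frac{e_I(x)}{\mu(Q_I)^{1/2}},\qquad |\psi_I(x)-\psi_I(x')|\lesssim\Big(\frac{d(x,x')}{\ell_I}\Big)^{s}\frac{e_I(x)+e_I(x')}{\mu(Q_I)^{1/2}}\quad(0\le s\le\eta).\tag{2}$$
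The Hölder bound is stated in [AH] for $d(x,x')\le\ell_I$. For other pairs it follows from the size bound.

By separation and (1), a ball of radius $\lambda\ell$, $\lambda\ge1$, contains $O(\lambda^\omega)$ centres of scale $\ell$. In particular, each point lies in $Q_I$ for boundedly many $I$ of each scale.

Fix $\omega/(\omega+\eta)<p\le1$ and put $\alpha=1/p-1$, so that $\omega\alpha<\eta$.

**The atomic space.** The Campanato space $\mathcal C$, taken modulo constants, has norm
$$\|g\|_{\mathcal C}=\sup_B\mu(B)^{-\alpha}\operatorname{osc}_Bg,\qquad \operatorname{osc}_Bg=\min_{c\in\mathbb C}\Big(\frac1{\mu(B)}\int_B|g-c|^2\Big)^{1/2}.$$
An *atom* is a function $a$ supported in a ball $B$, with $\int a=0$ and $\|a\|_2\le\mu(B)^{1/2-1/p}$. It satisfies $\|a\|_1\le\mu(B)^{-\alpha}$ and $|\int ag|\le\|g\|_{\mathcal C}$.

The space $H^p_{cw}\subset\mathcal C'$ consists of the sums $\sum\lambda_ja_j$ of atoms with $\sum|\lambda_j|^p<\infty$. Its quasi-norm is $\|F\|_{cw}=\inf(\sum|\lambda_j|^p)^{1/p}$. Concatenating decompositions shows that it is complete.

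**The wavelet spaces.** Fix $o\in X$ and put $\rho(x)=1+d(x,o)$, $v(x)=V_{\rho(x)}(o)$ and $w_\gamma=\rho^{-\gamma}/v$. The Banach space $G(\beta,\gamma)$ consists of the functions $\varphi$ with $\int\varphi=0$ and
$$|\varphi(x)|\le Cw_\gamma(x),\qquad|\varphi(x)-\varphi(x')|\le C\Big(\frac{d(x,x')}{\rho(x)}\Big)^\beta w_\gamma(x)\quad\text{if }d(x,x')<\frac{\rho(x)}{2A_0}.$$
Its norm is the least such $C$. Fix $\beta,\gamma\in(0,\eta)$ with $\beta\ge\omega\alpha$. The test space $\mathring G$ is the closure of $G(\eta,\eta)$ in $G(\beta,\gamma)$, and *distributions* are the elements of its dual. Two elementary facts are proved in the Appendix:

* **(G1)** $G(\beta,\gamma)$ embeds continuously in $\mathcal C$.
* **(G2)** The wavelets span a dense subspace of $\mathring G$.

For a sequence $c=(c_I)$ let
$$Sc=\Big(\sum_I|c_I|^2\frac{1_{Q_I}}{\mu(Q_I)}\Big)^{1/2}.$$
We write $Sf$ when $c_I=\langle f,\psi_I\rangle$. Thus $\|Sf\|_2=\|f\|_2$. The spaces $H^p$ and $\mathrm{CMO}^p$ consist of the distributions for which, respectively,
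$$\|f\|_{H^p}=\|Sf\|_p,\qquad\|g\|_{\mathrm{CMO}^p}=\sup_{R\text{ cube}}\mu(R)^{1/2-1/p}\Big(\sum_{Q_I\subset R}|\langle g,\psi_I\rangle|^2\Big)^{1/2}$$
is finite.

**Operators.** Call an $L^2$-bounded operator $T$ *admissible* if it has a kernel $K$ with
$$|K(x,y)-K(x,y')|\lesssim\frac1{V(x,y)}\Big(\frac{d(y,y')}{d(x,y)}\Big)^\eta\quad\text{for }d(y,y')\le\frac{d(x,y)}{2A_0}.\tag{3}$$
As usual, this means that $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for boundedly supported $f\in L^2$ and almost every $x$ at positive distance from the support. The transpose of $T$ is denoted by $T^*$.

The following statements contain Theorems 1.1, 1.3 and 1.4 of [HHL].

**Theorem 1.** *Restriction to test functions is a bijection from $H^p_{cw}$ onto $H^p$, and $\|F\|_{cw}\approx\|SF\|_p$. If $f\in L^2\cap H^p$, then $\|f\|_p\lesssim\|Sf\|_p$, $f\in L^1$ and $\int f=0$. Such an $f$ has an atomic decomposition with $\sum|\lambda_j|^p\lesssim\|Sf\|_p^p$ that also converges in $L^2$.*

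**Theorem 2.** *For admissible $T$ the following are equivalent.*

1. *$T$ extends from $L^2\cap H^p$ to a bounded operator on $H^p$.*
2. *$T^*1=0$, that is, $Tf\in L^1$ and $\int Tf=0$ for all $f\in L^2\cap H^p$.*
3. *$\int Ta=0$ for every atom $a$.*

**Theorem 3.** *Let $\gamma>\omega\alpha$. Then $\mathrm{CMO}^p=\mathcal C$ with equivalent norms. If $T^*$ is admissible, then $T$ extends from $L^2\cap\mathrm{CMO}^p$ to a bounded operator on $\mathrm{CMO}^p$ if and only if $T1=0$.*

**Conventions.** The lower bounds on $\beta$ and $\gamma$ are left implicit in [HHL]. They are needed, already on $\mathbb R$, for test functions to lie in $\mathcal C$ and to be integrable against $\mathcal C$, respectively. Our estimates for $L^2$ functions do not involve $\beta$ or $\gamma$.

Our test space is that of [H+], while [HHL] takes the closure of $G(\eta,\gamma)$. The proofs apply to that choice too, provided distributions with equal wavelet coefficients are identified, as they must be for $\|Sf\|_p$ to be a quasi-norm.

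## 2. Earlier proofs and what is new

The recognized obstacle in Theorem 1 is that atoms have bounded support and the wavelets do not.

* Han, Han and Li [HHL] regularize the quasi-metric and build a boundedly supported Calderón-type reproducing formula. They use almost orthogonality, the Fefferman–Stein inequality, and the Littlewood–Paley and duality theory of [HLW]. As noted in [H+, §1], this appears to give only $p>\omega/(\omega+\min(\eta,\eta'))$, where $\eta'$ is the Hölder exponent of the regularized quasi-metric.
* He, Han, Li, Liu, Yang and Yuan [H+] prove the equality of the two spaces in the full range. They go through the reproducing formulae of [HLYY], the area function and molecules.
* Fu and Yang [FY] treat $p=1$ on non-atomic metric spaces. They use an unconditional basis theorem, lower bounds for the wavelets, and the molecular theory of [HuYZ].
* Han, Li, Pereyra and Ward [HLPW], working with two parameters, avoid a new reproducing formula by cutting each wavelet into smooth, boundedly supported pieces of mean zero. Its one-parameter form is the most direct earlier route we know for $p<1$.
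* The recent product theory of He, Yang and Zheng [HYZ] again uses a boundedly supported reproducing formula.

The theorems are therefore known. Our contribution is the proof, which makes three simplifications.

1. **We group the wavelets first and cut afterwards.** Cutting individual wavelets destroys orthogonality. If whole groups are cut, Parseval's identity supplies the $L^2$ bound, and indicators of balls suffice as cutoffs.
2. **We group by partial sums of $S$.** This bounds the square function of each group pointwise, so the usual half-density selection and enlarged level sets disappear.
3. **One kernel gives both inclusions.** Read in one direction it estimates $Sa$ for an atom $a$. Read in the other it estimates a group of wavelets. Both bounds have the same form as the bound for $Ta$, so one lemma handles all three.

The ingredients have classical sources. Grouping wavelets into atoms goes back to Meyer [M, Ch. 5]. The stopping rule is the one used for the conditional square function of a martingale [Her, W]. Lemma 1 is a compact form of the molecule argument of [CW, TW].

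## 3. Three lemmas

Fix $\theta\in(\omega\alpha,\eta]$ and put $\varepsilon=\theta-\omega\alpha>0$. Call $m$ *adapted* to $B=B(z,r)$ if
$$\|m\|_2\lesssim\mu(B)^{1/2-1/p},\qquad|m(x)|\lesssim\frac{\mu(B)^{-\alpha}}{V(z,x)}\Big(\frac r{d(z,x)}\Big)^\theta\quad\text{for a.e. }x\notin2A_0B.\tag{4}$$

**Lemma 1 (telescoping).** *If $m$ is adapted to $B$, then $m\in L^1$ and $\|m\|_p\lesssim1$. If also $\int m=0$, then*
$$m=C\sum_{j\ge0}2^{-j\varepsilon}a_j,$$
*where $a_j$ is an atom for $B_j=2^{j+1}A_0B$. The series converges in $L^2$ and can be integrated termwise against any $g\in\mathcal C$. In particular, $\|m\|_{cw}\lesssim1$.*

*Proof.* Put $M_j=2^{-j\varepsilon}\mu(B_j)^{-1/p}$. By doubling, $M_{j-1}\approx M_j$ and $\mu(B)^{-\alpha}\lesssim2^{j\omega\alpha}\mu(B_j)^{-\alpha}$. So (4) gives $|m|\lesssim M_j$ on $B_j\setminus B_{j-1}$ for $j\ge1$. Using Hölder's inequality on $B_0$, we get
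$$\int|m|^p\lesssim\sum_{j\ge0}2^{-j\varepsilon p}\lesssim1,\qquad\int_{X\setminus B_j}|m|\lesssim\sum_{i>j}2^{-i\varepsilon}\mu(B_i)^{-\alpha}\lesssim M_j\mu(B_j).$$

Suppose $\int m=0$. The second bound gives $|m_{B_j}|\lesssim M_j$, so $h_j=(m-m_{B_j})1_{B_j}$ tends to $m$ pointwise. Put $b_0=h_0$ and, for $j\ge1$,
$$b_j=h_j-h_{j-1}=m1_{B_j\setminus B_{j-1}}-m_{B_j}1_{B_j}+m_{B_{j-1}}1_{B_{j-1}}.$$
Each $b_j$ is supported in $B_j$ and has integral zero. Also $\|b_0\|_2\le\|m\|_2$, and $|b_j|\lesssim M_j$ for $j\ge1$. Thus $b_j=C2^{-j\varepsilon}a_j$ with $a_j$ an atom, and $\sum\|b_j\|_2<\infty$.

If $g\in\mathcal C$, then $|g_{B_j}-g_{B_{j-1}}|\lesssim\mu(B_j)^\alpha\|g\|_{\mathcal C}$. So the mean of $|g|$ on $B_j$ is at most $C_{g,B}(j+1)\mu(B_j)^\alpha$. Hence $\int|b_jg|=O((j+1)2^{-j\varepsilon})$, which justifies termwise integration. ∎

A *packet* is a finite sum $m=\sum c_I\psi_I$ such that all the $Q_I$ lie in one cube $R$ and $\|m\|_2=\mu(R)^{1/2-1/p}$. Packets have integral zero.

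**Lemma 2 (grouping).** *If $Sc\in L^p$, the support of $c$ can be partitioned into finite sets $\mathcal F_i$ such that*
$$\sum_{I\in\mathcal F_i}c_I\psi_I=\lambda_im_i,\qquad m_i\text{ a packet},\qquad\sum_i|\lambda_i|^p\lesssim\|Sc\|_p^p.$$

*Proof.* By dominated convergence, $c$ splits into pieces $c^{(k)}$, $k\ge0$, with disjoint finite supports and $\|Sc^{(k)}\|_p^p\le2^{-k}\|Sc\|_p^p$. So we may assume that $c$ has finite support. For $I$ in the support define
$$\sigma_I=\Big(\sum_{J:\,Q_J\supseteq Q_I}\frac{|c_J|^2}{\mu(Q_J)}\Big)^{1/2},\qquad\mathcal E_n=\{I:2^n<\sigma_I\le2^{n+1}\}.$$
The maximal cubes $R$ among the $Q_I$, $I\in\mathcal E_n$, are disjoint. They lie in $\{Sc>2^n\}$, since $Sc\ge\sigma_I$ on $Q_I$.

For each such $R$ let $h_{n,R}$ be the sum of $c_I\psi_I$ over the $I\in\mathcal E_n$ with $Q_I\subset R$. Given $x\in R$, take the smallest of these cubes $Q_I$ that contains $x$. Then $Sh_{n,R}(x)\le\sigma_I\le2^{n+1}$. Since $Sh_{n,R}$ vanishes off $R$, we get $\|h_{n,R}\|_2\le2^{n+1}\mu(R)^{1/2}$.

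Thus $h_{n,R}$ is $\lambda_{n,R}$ times a packet, with $0<\lambda_{n,R}\le2^{n+1}\mu(R)^{1/p}$. Finally,
$$\sum_{n,R}\lambda_{n,R}^p\le\sum_n2^{(n+1)p}\mu\{Sc>2^n\}\lesssim\|Sc\|_p^p.\qquad∎$$

**Lemma 3 (decay).** *Let $a$ be an atom, $T$ an admissible operator and $m$ a packet. Then $Ta$, $Sa$ and $m$ are each adapted to a ball, with constants independent of $a$ and $m$.*

*Proof.* The $L^2$ bounds in (4) are immediate. We prove the pointwise bounds with exponent $\eta$.

*The kernel.* Write $\ell=\ell_I$ and $D=d(x,y)$. We have
$$1+\frac D\ell\le A_0\Big(1+\frac{d(x,y_I)}\ell\Big)\Big(1+\frac{d(y,y_I)}\ell\Big),\qquad V_\ell(x)\lesssim\Big(1+\frac{d(x,y_I)}\ell\Big)^\omega\mu(Q_I).$$
Since $e_I$ decays faster than any power, it follows that
$$\frac{e_I(x)^{1/2}e_I(y)}{\mu(Q_I)}\lesssim P_\ell(x,y):=\frac{(1+D/\ell)^{-\omega-2\eta}}{V_\ell(x)}\lesssim\frac{(1+D/\ell)^{-2\eta}}{V(x,y)},\tag{5}$$
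where the last step is (1), for $x\ne y$. Put
$$k_I(x,y)=\mu(Q_I)^{-1/2}1_{Q_I}(x)\psi_I(y).$$
For a given $x$, only boundedly many $I$ of each scale contribute, and these have $e_I(x)\approx1$. Summing over $\ell\in\delta^{\mathbb Z}$ with (2) and (5) gives
$$\sum_{\ell_I\le r}|k_I(x,y)|\lesssim\frac1{V(x,y)}\sum_{\ell\le r}\Big(\frac\ell D\Big)^\eta\lesssim\frac1{V(x,y)}\Big(\frac rD\Big)^\eta.\tag{6}$$
If $d(y,y')\le D/(2A_0)$, then $d(x,y')\approx D$, and in the same way
$$\sum_I|k_I(x,y)-k_I(x,y')|\lesssim\frac{d(y,y')^\eta}{V(x,y)}\sum_\ell\min\Big(\frac1{\ell^{\eta}},\frac{\ell^\eta}{D^{2\eta}}\Big)\lesssim\frac1{V(x,y)}\Big(\frac{d(y,y')}D\Big)^\eta.\tag{7}$$

*Atoms.* Let $a$ be an atom for $B=B(z,r)$ and let $x\notin2A_0B$. Since $\int a=0$,
$$|Ta(x)|\le\int_B|K(x,y)-K(x,z)|\,|a(y)|\,d\mu(y),$$
$$Sa(x)\le\int_B\sum_I|k_I(x,y)-k_I(x,z)|\,|a(y)|\,d\mu(y).$$
Now (3), (7), $\|a\|_1\le\mu(B)^{-\alpha}$ and $V(x,z)\approx V(z,x)$ give (4).

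*Packets.* Let $m=\sum c_I\psi_I$ be a packet for $R$. If some $Q_I$ belongs to an earlier generation than $R$, then $Q_I=R$ as sets. So we may take the generation of $R$ to be no later than that of any $Q_I$. Then there is a ball $B=B(z,r)\supset R$ with $\mu(B)\approx\mu(R)$ and all $\ell_I\le r$.

Since $|c_I|\mu(Q_I)^{-1/2}\le Sm$ on $Q_I$,
$$|m(y)|\le\int_RSm(x)\sum_{\ell_I\le r}|k_I(x,y)|\,d\mu(x).$$
For $x\in R$ and $y\notin2A_0B$ we have $d(x,y)\approx d(z,y)$ and $V(x,y)\approx V(z,y)$. Also $\int_RSm\le\mu(R)^{1/2}\|m\|_2=\mu(R)^{-\alpha}$. So (6) gives (4). ∎

## 4. Proofs of Theorems 1 and 2

If a series $f=\sum\lambda_jf_j$ can be paired termwise with each wavelet, then $Sf\le\sum|\lambda_j|Sf_j$. Hence
$$\|Sf\|_p^p\le\sum|\lambda_j|^p\|Sf_j\|_p^p.\tag{8}$$

### Proof of Theorem 1

*Step 1: from atoms to coefficients.* By Lemmas 3 and 1, $\|Sa\|_p\lesssim1$ for every atom. The wavelets lie in $\mathcal C$ by (G1) and (G2), so (8) gives
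$$\|SF\|_p\lesssim\|F\|_{cw}\qquad(F\in H^p_{cw}).\tag{9}$$
By (G1), restriction therefore maps $H^p_{cw}$ into $H^p$.

*Step 2: from coefficients to atoms.* Let $f\in H^p$ and apply Lemma 2 to its coefficients. By Lemmas 3 and 1, $\|m_i\|_{cw}\lesssim1$. So
$$F_f=\sum_i\lambda_im_i\in H^p_{cw},\qquad\|F_f\|_{cw}\lesssim\|Sf\|_p.$$
The functional $F_f$ has the same wavelet coefficients as $f$. By (G2), its restriction is $f$.

*Step 3: functions in $L^2$.* If $f\in L^2\cap H^p$, the orthogonal series $\sum\lambda_im_i$ converges to $f$ in $L^2$. Since $\|m_i\|_p\lesssim1$, it also converges in $L^p$, and $\|f\|_p\lesssim\|Sf\|_p$. Since $|h|\le|h|^p+|h|^2$ for any $h$, it converges in $L^1$ too. Hence $\int f=0$.

Lemma 1 writes $\lambda_im_i=\sum_jb_{ij}$, where $b_{ij}$ is $C\lambda_i2^{-j\varepsilon}$ times an atom and $\|b_{ij}\|_2\lesssim2^{-j\varepsilon}\|\lambda_im_i\|_2$. List the $b_{ij}$ by increasing $\max(i,j)$. A partial sum ending at level $n+1$ differs in $L^2$ from $\sum_{i\le n}\lambda_im_i$ by
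$$O\big(n2^{-n\varepsilon}\|f\|_2+\|\lambda_{n+1}m_{n+1}\|_2\big).$$
This tends to zero, so the atomic series converges to $f$ in $L^2$.

*Step 4: injectivity.* An element $F\in H^p_{cw}$ is determined by its values on bounded $g\in\mathcal C$. Indeed, let $\pi_n$ be the nearest-point projection of $\mathbb C$ onto the disc $\{|\zeta|\le n\}$. It is 1-Lipschitz, so $\|\pi_n\circ g\|_{\mathcal C}\le\|g\|_{\mathcal C}$. Also $\int a\,(\pi_n\circ g)\to\int ag$ for each atom. Dominated convergence in the atomic series gives $F(\pi_n\circ g)\to F(g)$.

Now let $f$ be a finite linear combination of atoms. By the $L^1$ convergence in Step 3, $f$ and $F_f$ agree on bounded $g$. Hence $f=F_f$ in $H^p_{cw}$, and $\|f\|_{cw}\lesssim\|Sf\|_p$. Such $f$ are dense in $H^p_{cw}$, and both sides of this inequality are continuous there by (9). So $\|F\|_{cw}\lesssim\|SF\|_p$ for all $F\in H^p_{cw}$. In particular, restriction is injective. ∎

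### Proof of Theorem 2

(1)⇒(2). If $f\in L^2\cap H^p$, then $Tf\in L^2\cap H^p$. Theorem 1 gives $Tf\in L^1$ and $\int Tf=0$.

(2)⇒(3). Atoms belong to $L^2\cap H^p$.

(3)⇒(1). By Lemmas 3 and 1 and (9), $\|STa\|_p\lesssim1$ for every atom. Let $f\in L^2\cap H^p$, and let $f=\sum\lambda_ja_j$ be the $L^2$-convergent decomposition of Theorem 1. Then $Tf=\sum\lambda_jTa_j$ in $L^2$, so (8) gives $\|STf\|_p\lesssim\|Sf\|_p$. By Theorem 1, $H^p$ is complete and $L^2\cap H^p$ is dense in it. Hence $T$ extends. ∎

## 5. Proof of Theorem 3

Take $\theta=\gamma$. A test function of norm one is adapted to $B(o,1)$, so
$$\|S\varphi\|_p\lesssim\|\varphi\|_{cw}\lesssim\|\varphi\|_{G(\beta,\gamma)}.\tag{10}$$
Put $[g,f]=\sum_I\langle g,\psi_I\rangle\langle f,\psi_I\rangle$. By $\ell^2$ duality, $\|g\|_{\mathrm{CMO}^p}$ is the supremum of $|\langle g,m\rangle|$ over all packets $m$. Apply Cauchy–Schwarz on each set $\mathcal F_i$ of Lemma 2. This shows that the series $[g,f]$ converges absolutely for $g\in\mathrm{CMO}^p$ and $f\in H^p$, with
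$$|[g,f]|\le\|g\|_{\mathrm{CMO}^p}\sum_i|\lambda_i|\lesssim\|g\|_{\mathrm{CMO}^p}\|Sf\|_p.\tag{11}$$

*The spaces agree.* Each $g\in\mathcal C$ defines a distribution by (10). Since packets are bounded in $H^p_{cw}$, we have $\|g\|_{\mathrm{CMO}^p}\lesssim\|g\|_{\mathcal C}$. If this distribution vanishes, then $g$ annihilates all packets. By Step 4 it annihilates all atoms, so it is constant.

Conversely, let $u\in\mathrm{CMO}^p$. By (11), $|[u,a]|\lesssim\|u\|_{\mathrm{CMO}^p}$ for all atoms. Apply the Riesz representation theorem to the mean-zero functions in $L^2(B(o,n))$ for each $n$, and match the additive constants. This gives $g\in L^2_{\rm loc}$ with $\int ga=[u,a]$ for all atoms, so $\|g\|_{\mathcal C}\lesssim\|u\|_{\mathrm{CMO}^p}$. Expanding $\psi_I$ into atoms by Lemma 1 gives $\int g\psi_I=[u,\psi_I]=\langle u,\psi_I\rangle$. By (G2), $g=u$.

*Sufficiency.* If $T1=0$, then $T^*$ is bounded on $H^p$ by Theorem 2. For $g\in\mathrm{CMO}^p$ define
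$$\langle\widetilde Tg,\varphi\rangle=[g,T^*\varphi].$$
This is a distribution by (10) and (11). Testing on packets gives $\|\widetilde Tg\|_{\mathrm{CMO}^p}\lesssim\|g\|_{\mathrm{CMO}^p}$. If also $g\in L^2$, Parseval's identity gives $\widetilde Tg=Tg$.

*Necessity.* We approximate the constant $1$ by $L^2$ functions of small norm in $\mathcal C$. Here we use the splines from which the wavelets are built [AH, §3]. At each scale $r=\delta^k$ they form a nonnegative partition of unity. They are supported in balls of radius $Cr$ about $r$-separated points, and are $\eta$-Hölder with constant $Cr^{-\eta}$. Adding those that do not vanish identically on $B(o,r)$ gives a function $\phi_r$ with
$$1_{B(o,r)}\le\phi_r\le1_{B(o,C'r)},\qquad|\phi_r(x)-\phi_r(y)|\lesssim(d(x,y)/r)^\eta.$$

Choose scales $r_j$ with $V_{r_1}(o)\ge1$ and $V_{r_{j+1}}(o)\ge2V_{r_j}(o)$. Let $B$ be a ball of radius $r$, and put $t_j=\mu(B)/V_{r_j}(o)\le\mu(B)$. If $B$ misses $B(o,C'r_j)$, then $\operatorname{osc}_B\phi_{r_j}=0$. Otherwise (1) gives $\min(1,r/r_j)^\omega\lesssim t_j$, so $\operatorname{osc}_B\phi_{r_j}\lesssim t_j^{\eta/\omega}$. The $L^2$ norm of $\phi_{r_j}$ also gives $\operatorname{osc}_B\phi_{r_j}\lesssim t_j^{-1/2}$. Since $t_{j+1}\le t_j/2$,
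$$\mu(B)^{-\alpha}\sum_j\operatorname{osc}_B\phi_{r_j}\lesssim\sum_j\min\big(t_j^{\eta/\omega-\alpha},t_j^{-1/2-\alpha}\big)\lesssim1.$$
So $g_n=n^{-1}\sum_{j\le n}\phi_{r_j}\in L^2$ satisfies $\|g_n\|_{\mathcal C}\lesssim1/n$, $0\le g_n\le1$, and $g_n\to1$ pointwise.

Suppose $T$ is bounded on $L^2\cap\mathrm{CMO}^p$ in the $\mathrm{CMO}^p$ norm. For an atom $a$, Lemmas 3 and 1 give $T^*a\in L^1$. By dominated convergence and (11),
$$\int T^*a=\lim_n\int g_nT^*a=\lim_n\,[Tg_n,a]=0.$$
Theorem 2, applied to $T^*$, gives $T1=0$. ∎

## Appendix. The two facts about test functions

These facts serve only to express the results in terms of distributions. Versions appear in [HHL, Lemma 2.1] and [HLW]. Constants here may depend on $V_1(o)$.

**Proof of (G1).** Let $\varphi$ have norm one, let $B=B(z,r)$, and put $t=\min(1,r/\rho(z))$. Then $|\varphi-\varphi(z)|\lesssim t^\beta$ on $B$. This follows from smoothness if $r\le\rho(z)/(2A_0)$, and from boundedness otherwise. By (1), $V_1(o)\lesssim t^{-\omega}\mu(B)$. Hence $\operatorname{osc}_B\varphi\lesssim t^\beta\le t^{\omega\alpha}\lesssim\mu(B)^\alpha$. ∎

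**Proof of (G2).** If $d(x,x')<\rho(x)/(2A_0)$, then $\rho(x')\approx\rho(x)$ and $v(x')\approx v(x)$. Together with (2) and $v\lesssim\rho^\omega$, this shows that $\psi_I\in G(\eta,\eta)$.

Let $\varphi\in G(\eta,\eta)$ and $c_I=\int\varphi\psi_I$. We show that $\sum c_I\psi_I$ converges in $G(\beta,\gamma)$. Its sum must then be $\varphi$, since $G(\beta,\gamma)$ embeds in $L^2$. Fix $s$ with $\max(\beta,\gamma)<s<\eta$. Summing over dyadic annuli gives $\int|\varphi|\rho^s<\infty$.

Fix $x$ and $I$. Put $\ell=\ell_I$, $t=\ell/\rho(x)$, $P=P_\ell(x,\cdot)$ and $u=e_I(x)^{1/2}\mu(Q_I)^{-1/2}\psi_I$. By (2) and (5),
$$|u|\lesssim P,\qquad|u(y)-u(y')|\lesssim(d(y,y')/\ell)^s\big(P(y)+P(y')\big).$$
We claim that
$$\Big|\int\varphi u\Big|\lesssim\min(t,1/t)^sw_s(x).\tag{12}$$

If $t\ge1$, then $P\lesssim1/v(x)$. Hence $|\int\varphi u|=|\int\varphi\,(u-u(o))|\lesssim\ell^{-s}/v(x)$, which is (12).

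If $t<1$, let $E=B(x,\rho(x)/(2A_0))$. Off $E$ we have $P\lesssim t^{2s}/v(x)$. Put $\zeta=u(o)$ if $o\notin E$. If $o\in E$, put $\zeta=0$ and note that $\ell<\rho(x)<2$. In both cases,
$$|\zeta|\lesssim\frac{t^{2s}}{v(x)},\qquad|u(y)-\zeta|\lesssim\Big(\frac{\rho(y)}\ell\Big)^s\frac{t^{2s}}{v(x)}=\rho(y)^st^sw_s(x)\quad(y\notin E).$$
Since $\int\varphi=\int u=0$,
$$\int\varphi u=\int_E(\varphi-\varphi(x))u-\varphi(x)\int_{X\setminus E}u+\int_{X\setminus E}\varphi\,(u-\zeta)-\zeta\int_E\varphi.$$
The first two terms are bounded by a constant times
$$w_s(x)\int\Big(\frac{d(x,y)}{\rho(x)}\Big)^sP(y)\,d\mu(y)\lesssim t^sw_s(x).$$
The third has the same bound because $\int|\varphi|\rho^s<\infty$. So does the fourth, because $\int_E|\varphi|\lesssim v(x)w_s(x)$. This proves (12).

Put $2\tau=s-\max(\beta,\gamma)$ and $t_I=\ell_I/\rho(x)$. Note that $\min(t_I,1/t_I)\le\rho(x)\min(\ell_I,1/\ell_I)$. For any finite set $\mathcal F$ of indices, (2) and (12) give
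$$\begin{aligned}\Big\|\sum_{I\in\mathcal F}c_I\psi_I\Big\|_{G(\beta,\gamma)}&\lesssim\sup_x\frac1{w_\gamma(x)}\sum_{I\in\mathcal F}\frac{|c_I|e_I(x)}{\mu(Q_I)^{1/2}}\big(1+t_I^{-\beta}\big)\\&\lesssim\sup_x\ \rho(x)^{-\tau}\sum_{I\in\mathcal F}\min(\ell_I,1/\ell_I)^\tau e_I(x)^{1/2}.\end{aligned}$$
By the count of centres in §1, the last sum, taken over all $I$, is bounded on $X$ and converges uniformly on bounded sets. After multiplication by $\rho^{-\tau}$ it converges uniformly on $X$. So the wavelet series is Cauchy in $G(\beta,\gamma)$. ∎
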